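\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{enumerate}
\usepackage[inner=1.0in,outer=1.0in,bottom=1.0in,top=1.0in]{geometry}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

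\begin{document}

\baselineskip=17pt

\title[Counting zeros of linear combinations of $L$-functions]{A short proof of the asymptotic formula for zeros of linear combinations of $L$-functions near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $F$ be a linear combination of $J\geq 2$ $L$-functions satisfying standard assumptions. Lamzouri and Lee showed that $F$ has asymptotically $K_0TG(T)/\sqrt{\log G(T)}$ zeros with $\re(s)\geq 1/2+1/G(T)$ and $T\leq \im(s)\leq 2T$, provided that $\log\log T\leq G(T)\leq(\log T)^{\nu}$ for a certain exponent $\nu\asymp 1/J$. In this paper, we give a short and self-contained proof of their theorem. The main step is to replace the contribution of the large primes by an exactly Gaussian vector, so that the count of zeros reduces to differentiating one Gaussian integral with respect to its variance. The proof also gives a smaller error term, and allows any $\nu<1/9$, whatever the value of $J$.
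\end{abstract}

\maketitle

\section{Introduction}

A linear combination of $L$-functions may inherit a functional equation from its terms, but in general it has no Euler product, and the analogue of the Riemann hypothesis fails for it. The classical examples are the Epstein zeta functions of binary quadratic forms of class number at least $2$. Davenport and Heilbronn \cite{DH} found that these vanish infinitely often in $\re(s)>1$, and Lee \cite{Le1} counted their zeros asymptotically in fixed strips to the right of the critical line. Such zeros should nevertheless be rare. Assuming the generalized Riemann hypothesis and a spacing hypothesis, Bombieri and Hejhal \cite{BH} proved that almost all zeros of suitable linear combinations are on the critical line; see \cite{La} for recent unconditional results in this direction.

We are concerned here with the zeros lying slightly to the right of this line. Write $N_f(\sigma,T)$ for the number of zeros of $f$, with multiplicity, such that $\re(s)\geq\sigma$ and $T\leq\im(s)\leq 2T$. Fix $J\geq 2$ and non-zero complex numbers $b_1,\dots,b_J$, and put
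\begin{equation}\label{DefF}
F(s):=\sum_{j=1}^J b_jL_j(s).
\end{equation}
Our assumptions on $L_1,\dots,L_J$ are those of Lamzouri and Lee \cite{LL}.

\begin{enumerate}
\item[A1:] (Euler product) There is a constant $0\leq\theta<1/2$ such that, for $\re(s)>1$,
$$L_j(s)=\prod_p\prod_{i=1}^d\Big(1-\frac{\alpha_{j,i}(p)}{p^s}\Big)^{-1}\quad\text{with }|\alpha_{j,i}(p)|\leq p^{\theta}.$$
Thus $\log L_j(s)=\sum_n\beta_j(n)n^{-s}$, where $\beta_j$ is supported on prime powers and $\beta_j(p^\ell)=\ell^{-1}\sum_i\alpha_{j,i}(p)^\ell$.

\item[A2:] (Functional equation) There are $Q>0$, $\lambda_\ell>0$, $\re(\mu_\ell)\geq0$ and $|\omega|=1$, independent of $j$, for which $\Lambda_j(s):=L_j(s)Q^s\prod_{\ell=1}^k\Gamma(\lambda_\ell s+\mu_\ell)$ satisfies $\Lambda_j(s)=\omega\overline{\Lambda_j(1-\bar s)}$.

\item[A3:] (Ramanujan hypothesis on average) For each $\eta>0$ we have
$$\sum_{p\leq x}\sum_{i=1}^d|\alpha_{j,i}(p)|^2\ll_\eta x^{1+\eta}.$$

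\item[A4:] (Zero density hypothesis) For some $c_1,c_2>0$, uniformly in $\sigma\geq 1/2$,
$$N_{L_j}(\sigma,T)\ll T^{1-c_1(\sigma-1/2)}(\log T)^{c_2}.$$

\item[A5:] (Selberg orthogonality conjecture) For some constants $\xi_j>0$ and $c_{j,k}$, and with $\delta_{j,k}$ the Kronecker symbol,
$$\sum_{p\leq x}\frac{\beta_j(p)\overline{\beta_k(p)}}{p}=\delta_{j,k}\xi_j\log\log x+c_{j,k}+O\Big(\frac1{\log x}\Big).$$
\end{enumerate}

\begin{rem}
As usual, A2 is understood to include that each $L_j$ continues to a meromorphic function of finite order with finitely many poles. This is implicit in \cite{LL} and is spelled out in \cite{Le3}. By the Phragm\'en--Lindel\"of principle there is then a constant $A$ such that
\begin{equation}\label{Growth}
L_j(\sigma+it)\ll t^{A}\qquad\text{for $\sigma\geq 0$ and large $t$}.
\end{equation}
We make no other use of the functional equation.
\end{rem}

For almost all combinations of two $L$-functions, Hejhal \cite{He} found the order of magnitude of $N_F(1/2+1/G(T),T)$ when $(\log T)^{\eta}\leq G(T)\leq\log T/(\log\log T)^{\kappa}$, with $\eta>0$ and $\kappa>1$ fixed (see \cite{He2} for larger $J$). He conjectured that in this case
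\begin{equation}\label{Hejhal}
N_F\Big(\frac12+\frac1{G(T)},T\Big)\sim\frac{\sqrt{\xi_1+\xi_2}}{8\pi^{3/2}}\frac{TG(T)}{\sqrt{\log G(T)}}.
\end{equation}
Lee \cite{Le2} proved a formula of this kind for Epstein zeta functions of class number $2$ or $3$, when $G(T)$ is a small power of $\log T$. Lamzouri and Lee \cite[Theorem 1.1]{LL} then treated every $J$. For real $b_j$, they obtained the formula of Theorem \ref{Main} below with the error term $O(TG(T)/(\log G(T))^{5/4})$, under the condition
$$\nu<\frac{1}{12J+7+16J\sqrt{3\max_j\xi_j}}.$$
Our purpose is to give a simpler proof of their result. The last fraction is less than $1/31$, so their result is contained in the following statement.

\begin{thm}\label{Main}
Suppose that $L_1,\dots,L_J$ satisfy A1--A5, let $F$ be given by \eqref{DefF}, and fix $0<\nu<1/9$. Uniformly for large $T$ and $\log\log T\leq G(T)\leq(\log T)^{\nu}$, we have
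$$N_F\Big(\frac12+\frac1{G(T)},T\Big)=K_0\frac{TG(T)}{\sqrt{\log G(T)}}+O\bigg(\frac{TG(T)\log\log G(T)}{(\log G(T))^{3/2}}\bigg).$$
Here, with $\mathcal R_n:=\{\ub\in\mathbb R^J:u_n=\max_ju_j\}$,
$$K_0:=\frac{1}{4\pi^{J/2+1}\prod_{j=1}^J\sqrt{\xi_j}}\sum_{n=1}^J\int_{\mathcal R_n}e^{-\sum_{j=1}^Ju_j^2/\xi_j}\,u_n\,d\ub .$$
\end{thm}

\begin{rem}
Let $\Zb=(Z_1,\dots,Z_J)$ have independent complex Gaussian coordinates, $Z_j$ having the density $(\pi\xi_j)^{-1}e^{-|z|^2/\xi_j}$. The definition of $K_0$ says that
\begin{equation}\label{K0}
\ex\big(\max_j\re Z_j\big)=4\pi K_0 .
\end{equation}
For $J=2$ the left side is $\frac12\ex|\re(Z_1-Z_2)|=\frac12\sqrt{(\xi_1+\xi_2)/\pi}$, in agreement with \eqref{Hejhal}.
\end{rem}

\begin{rem}
The proof in \cite{LL} compares $F$ with a combination of random Euler products. The comparison uses a discrepancy bound, a covering by small hypercubes, large deviation estimates and high moments of $\log|F|$. The model is then analyzed by proving that it has a density, bounding this density, and expanding it to the fifth order. None of these steps is needed here. We compare distributions on Lipschitz functions, which apply directly to a truncation of the logarithm. The truncation is removed with a second moment only. Finally, our model has an exactly Gaussian component, so the only density that we use is explicit.
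\end{rem}

\section{Strategy of the proof of Theorem \ref{Main} and its main ingredients}

From now on $T$ is large, $G=G(T)$ lies in the range of Theorem \ref{Main}, and all constants may depend on $\nu$, the $b_j$ and the $L_j$. The letter $C$ denotes such a constant, not always the same one. We write $\langle f\rangle:=\frac1T\int_T^{2T}f(t)\,dt$, use $|\cdot|$ for the Euclidean norm on $\C^J=\mathbb R^{2J}$, and set
$$V:=\log G,\qquad \sigma_T:=\frac12+\frac1G,\qquad \I:=\Big[\frac12+\frac1{2G},\,\frac12+\frac2G\Big],$$
$$Y:=\exp\big(G(\log\log T)^2\big),\qquad y:=\exp(V^5),\qquad \delta:=\frac1{8G},\qquad \varepsilon:=\frac{1}{G^2V^6}.$$

We begin with the usual reduction to the mean of $\log|F|$. The coefficient of $p^{-s}$ in $F(s)$ is $\sum_jb_j\beta_j(p)$, and by A5 these numbers do not all vanish. Let $a_0n_0^{-s}$ be the first non-zero term of the Dirichlet series of $F$, put $F_0(s):=n_0^sF(s)/a_0$, and fix $\sigma_0\geq2$ such that $|F_0(s)-1|\leq1/2$ for $\re(s)\geq\sigma_0$. For $1/2\leq\sigma\leq 1$, Littlewood's lemma \cite[\S9.9]{Ti} gives
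$$2\pi\int_\sigma^{\sigma_0}N_F(u,T)\,du=\int_T^{2T}\log\Big|\frac{F_0(\sigma+it)}{F_0(\sigma_0+it)}\Big|\,dt+O(\log T).$$
The error term accounts for $\arg F_0$ on the horizontal sides, which is $O(\log T)$ by \eqref{Growth} and Jensen's formula, as in \cite[\S9.4]{Ti}. Hence, for $1/2\leq\sigma<\sigma+h\leq1$,
\begin{equation}\label{Littlewood}
\frac{2\pi}{T}\int_\sigma^{\sigma+h}N_F(u,T)\,du=\big\langle\log|F(\sigma+it)|\big\rangle-\big\langle\log|F(\sigma+h+it)|\big\rangle+O\Big(h+\frac{\log T}T\Big).
\end{equation}

We now describe the model for these means. Put $\bb:=(\log b_1,\dots,\log b_J)$, with any choice of logarithms, and $\bbeta(n):=(\beta_1(n),\dots,\beta_J(n))$. Define
$$\cb_\sigma(n):=\frac{\bbeta(n)}{n^\sigma}\max\Big(1-\frac nY,0\Big),\qquad \Rb(\sigma+it):=\sum_{n\leq Y}\frac{\cb_\sigma(n)}{n^{it}},\qquad \Phi(\zb):=\log\Big|\sum_{j=1}^Je^{z_j}\Big|.$$
The coordinates $R_j$ of $\Rb$ approximate the $\log L_j$, so $\log|F|$ is usually close to $\Phi(\bb+\Rb)$. Let the $\X(p)$ be uniform on the unit circle, independent of each other and of the Gaussian vector $\Zb$ in \eqref{K0}. We model the terms belonging to a prime $p$ by
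$$\Sv_p(\sigma):=\sum_{\ell\geq1}\cb_\sigma(p^\ell)\X(p)^\ell.$$
The primes $p\leq y$ are almost insensitive to $\sigma\in\I$, and we freeze them at $\sigma=1/2$. The remaining primes are replaced by $\sqrt{v(\sigma)}\,\Zb$. More precisely, we put
$$\Wb:=\bb+\sum_{p\leq y}\Sv_p(1/2),\qquad v(\sigma):=\int_y^Y\Big(1-\frac uY\Big)^2\frac{du}{u^{2\sigma}\log u}-\frac{C_0}{V^5},$$
where $C_0$ is a large constant chosen in Section \ref{sec:Gauss}. Lemma \ref{Variance} will show that $v(\sigma)\sim V$ on $\I$. Finally, for $\wb\in\C^J$, $v\geq1$ and $\sigma\in\I$, let
$$\Psi(\wb,v):=\ex\,\Phi(\wb+\sqrt v\,\Zb),\qquad \M(\sigma):=\ex\,\Psi\big(\Wb,v(\sigma)\big).$$
Note that $\M$ depends on $\sigma$ only through the number $v(\sigma)$.

\begin{thm}\label{Comparison}
Uniformly for $\sigma\in\I$ we have
$$\big\langle\log|F(\sigma+it)|\big\rangle=\M(\sigma)+O(V^{-5/2}).$$
\end{thm}

\begin{thm}\label{Derivative}
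Uniformly for $|\sigma-\sigma_T|\leq1/(GV)$ we have
$$-\M'(\sigma)=\frac{2\pi K_0G}{\sqrt V}+O\Big(\frac{G\log V}{V^{3/2}}\Big).$$
\end{thm}

\begin{proof}[Deduction of Theorem \ref{Main} from Theorems \ref{Comparison} and \ref{Derivative}]
Take $h=1/(GV)$. By monotonicity,
$$\frac1h\int_{\sigma_T}^{\sigma_T+h}N_F(u,T)\,du\leq N_F(\sigma_T,T)\leq\frac1h\int_{\sigma_T-h}^{\sigma_T}N_F(u,T)\,du.$$
By \eqref{Littlewood}, the two theorems and the mean value theorem, both bounds are
$$\frac{K_0TG}{\sqrt V}+O\Big(\frac{TG\log V}{V^{3/2}}+\frac{T}{hV^{5/2}}+T+\frac{\log T}{h}\Big),$$
and the first error term dominates the others.
\end{proof}

Theorem \ref{Comparison} rests on two propositions and two lemmas. The first proposition is the Gaussian approximation.

\begin{pro}\label{Gauss}
For each $\sigma\in\I$ there is a random vector $\Wb_\sigma$, independent of $\Zb$, such that $\ex|\Wb_\sigma-\Wb|\ll V^{-5/2}$ and, uniformly over all $1$-Lipschitz functions $f:\C^J\to\mathbb R$,
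$$\big\langle f(\bb+\Rb(\sigma+it))\big\rangle=\ex f\big(\Wb_\sigma+\sqrt{v(\sigma)}\,\Zb\big)+O(\varepsilon^2).$$
\end{pro}

Since this saves a power of $G$, a crude bound is enough to deal with the logarithmic singularities of $\log |F|$.

\begin{pro}\label{L2}
Uniformly for $\sigma\in\I$ we have $\big\langle(\log|F(\sigma+it)|)^2\big\rangle\ll G^2V$.
\end{pro}

The passage from $\log L_j$ to $R_j$ is provided by the following standard lemma.

\begin{lem}\label{Approx}
There is a set $\mathcal E$ of measure $\ll T/(\log T)^2$ such that, for all $j\leq J$, $\sigma\geq1/2+3\delta$ and $t\in[T/2,3T]\setminus\mathcal E$,
\begin{equation}\label{ApproxEq}
L_j(\sigma+it)=\exp\big(R_j(\sigma+it)+O(1/\log T)\big).
\end{equation}
Moreover, uniformly for $\sigma\geq1/2$,
\begin{equation}\label{MeanSquare}
\int_{T/2}^{3T}|\Rb(\sigma+it)|^2\,dt\ll TV.
\end{equation}
\end{lem}

To isolate the singularities of $\Phi$, we write $\Phi=m+\log\rho$, where
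$$m(\zb):=\max_j\re z_j,\qquad\rho(\zb):=\Big|\sum_{j=1}^Je^{z_j-m(\zb)}\Big|\in[0,J].$$
The function $m$ is $1$-Lipschitz. The function $\rho$ is $2J$-Lipschitz, because $e^z$ is $1$-Lipschitz in $\re z\leq0$.

\begin{lem}\label{SmallBall}
Uniformly for $\wb,\wb'\in\C^J$, $v\geq1$ and $\eta>0$, we have
\begin{equation}\label{SmallBallEq}
\pr\big(\rho(\wb+\sqrt v\,\Zb)\leq\eta\big)\ll\eta,\qquad\ex\log^+\frac{\eta}{\rho(\wb+\sqrt v\,\Zb)}\ll\eta,
\end{equation}
and
\begin{equation}\label{PsiLip}
\Psi(\wb,v)-\Psi(\wb',v)\ll|\wb-\wb'|.
\end{equation}
\end{lem}

Several of the ideas above come from earlier work. Counting zeros through a model for the mean of $\log|F|$ goes back to Borchsenius and Jessen \cite{BJ}. It was made quantitative by Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}, from whom we take the idea of controlling the singularities by a moment of the logarithm, and was brought near the critical line in \cite{HL,Le2,LL}. The differencing argument above, Lemma \ref{Approx} and the comparison of moments in Section \ref{sec:Gauss} have close counterparts in \cite{LL}. Singling out the largest term of the combination, as we do in Section \ref{sec:Random}, is an idea used in \cite{BH,Le2,LL}. Our replacement of the large primes is Lindeberg's method \cite{Li}. Saksman and Webb \cite{SW} earlier split the logarithm of a random Euler product into a Gaussian part and a remainder, and Tudor \cite{Tu} and Roberts \cite{Ro} used Lipschitz test functions in connection with Selberg's central limit theorem. We do not assume any result from these papers.

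Section \ref{sec:Comparison} derives Theorem \ref{Comparison} from the four ingredients. Section \ref{sec:Prelim} contains some elementary estimates and the proof of Lemma \ref{Approx}. Propositions \ref{Gauss} and \ref{L2} are proved in Sections \ref{sec:Gauss} and \ref{sec:L2}, and Lemma \ref{SmallBall} and Theorem \ref{Derivative} in Section \ref{sec:Random}.

\section{Proof of Theorem \ref{Comparison}}\label{sec:Comparison}

Fix $\sigma\in\I$, and write $\zb(t):=\bb+\Rb(\sigma+it)$ and $v:=v(\sigma)$. The two functions
$$\Phi_\varepsilon:=m+\log\max(\rho,\varepsilon)=\Phi+\log^+(\varepsilon/\rho),\qquad\chi:=\max(2-\rho/\varepsilon,0)$$
are $O(1/\varepsilon)$-Lipschitz, so Proposition \ref{Gauss} applies to each of them with an error $O(\varepsilon)$. Conditioning on $\Wb_\sigma$ and using Lemma \ref{SmallBall}, we obtain
\begin{equation}\label{Chi}
\langle\chi(\zb(t))\rangle\leq2\,\pr\big(\rho(\Wb_\sigma+\sqrt v\,\Zb)\leq2\varepsilon\big)+O(\varepsilon)\ll\varepsilon
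\end{equation}
and
\begin{equation}\label{Truncated}
\langle\Phi_\varepsilon(\zb(t))\rangle=\ex\,\Psi(\Wb_\sigma,v)+O(\varepsilon)=\M(\sigma)+O(V^{-5/2}).
\end{equation}

It remains to bound the mean of $D(t):=\log|F(\sigma+it)|-\Phi_\varepsilon(\zb(t))$. Let $\mathcal B$ consist of those $t\in[T,2T]$ for which $t\in\mathcal E$ or $\rho(\zb(t))\leq\varepsilon$. We have $\chi\geq1$ wherever $\rho\leq\varepsilon$, and $1/\log T\leq\varepsilon^2$. Hence $\mathcal B$ has measure $\ll\varepsilon T$, by \eqref{Chi} and Lemma \ref{Approx}. For $t\notin\mathcal B$, \eqref{ApproxEq} gives
$$|F(\sigma+it)|=e^{m(\zb(t))}\big(\rho(\zb(t))+O(\varepsilon^2)\big),$$
so that $D(t)\ll\varepsilon$. On the other hand, $|\Phi_\varepsilon(\zb)|\leq|\zb|+O(V)$, so \eqref{MeanSquare} and Proposition \ref{L2} give $\langle D^2\rangle\ll G^2V$. Applying the Cauchy--Schwarz inequality on $\mathcal B$, we conclude that
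$$\langle|D|\rangle\ll\varepsilon+\sqrt{\varepsilon G^2V}\ll V^{-5/2}.$$
Together with \eqref{Truncated}, this proves the theorem. \qed

\section{Preliminary results}\label{sec:Prelim}

Put
$$a_p:=\frac{\max_{i,j}|\alpha_{j,i}(p)|}{\sqrt p},\qquad B_p:=\sum_{\ell\geq1}\frac{\ell\,|\bbeta(p^\ell)|}{p^{\ell/2}}.$$
By A1 we have $a_p\leq p^{\theta-1/2}\leq 2^{\theta-1/2}<1$ and $\ell\,|\bbeta(p^\ell)|p^{-\ell/2}\ll a_p^\ell$. Therefore
$$B_p=|\bbeta(p)|/\sqrt p+O(a_p^2)\ll a_p.$$
Since $a_p^3\leq p^{\theta-3/2}\max_{i,j}|\alpha_{j,i}(p)|^2$, partial summation and A3 give the first of the bounds
\begin{equation}\label{PrimeSums}
\sum_{p>x}a_p^3\ll x^{-c},\qquad\sum_{p\leq x}B_p^2\ll\log\log x\qquad(x\geq3),
\end{equation}
where $c:=(1/2-\theta)/2$. The second bound follows from the first and A5. The vectors $\Sv_p(\sigma)$ are independent and have mean zero, and for $\sigma\geq1/2$ they satisfy
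\begin{equation}\label{SpBound}
|\Sv_p(\sigma)|\leq\sum_{\ell\geq 1}|\cb_\sigma(p^\ell)|\leq B_p,\qquad|\Sv_p(\sigma)-\Sv_p(1/2)|\leq(\sigma-1/2)B_p\log p.
\end{equation}
We also note that $\log\log Y\leq3V$, because $G\geq\log\log T$.

\begin{lem}\label{Variance}
For $\sigma\in\I$ we have
$$v(\sigma)=V+O(\log V)\qquad\text{and}\qquad -v'(\sigma)=\frac1{\sigma-1/2}+O(V^5).$$
\end{lem}

\begin{proof}
Let $x=\sigma-1/2\asymp 1/G$. We have $0\leq1-\max(1-u/Y,0)^2\leq2(u/Y)^x$ for all $u>0$. So if we drop the weight $(1-u/Y)^2$ and integrate to infinity, both $v$ and $v'$ change by $O(Y^{-x}/x)=O(1)$. Thus
$$v(\sigma)=\int_{2x\log y}^\infty e^{-w}\frac{dw}w+O(1)=\log\frac1{x\log y}+O(1),\qquad-v'(\sigma)=\frac{y^{-2x}}x+O(1).$$
As $\log y=V^5$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Approx}]
Let $\mathcal E$ be the set of $t\in[T/2,3T]$ lying within $Y^3+2$ of the ordinate of a zero of some $L_j$ with real part at least $1/2+\delta$. By A4 its measure is
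$$\ll Y^3T^{1-c_1\delta}(\log T)^{c_2}\ll T/(\log T)^2,$$
since $\delta\log T\gg(\log T)^{8/9}$ and $\log Y\ll(\log T)^{1/9}$.

Let $t\in[T/2,3T]\setminus\mathcal E$ and $|\tau-t|\leq Y^3$. In the disc with centre $2+i\tau$ and radius $3/2-\delta$, the function $\log L_j$ is holomorphic, and its real part is at most $C\log T$ by \eqref{Growth}. It is also bounded in $\re(s)\geq 2$. The Borel--Carath\'eodory theorem therefore gives $\log L_j(u+i\tau)\ll G\log T$ for all $u\geq1/2+2\delta$. For $s=\sigma+it$ with $\sigma\geq1/2+3\delta$, we start from
$$R_j(s)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\log L_j(s+w)\frac{Y^w}{w(w+1)}\,dw$$
and move the part $|\im w|\leq Y^3$ of the contour to $\re w=-\delta$. The residue at $w=0$ is $\log L_j(s)$. The tails and the horizontal segments contribute $O(1/Y)$, and the new vertical segment contributes $O(Y^{-\delta}GV\log T)$. Since $Y^{-\delta}=\exp(-(\log\log T)^2/8)$, we obtain \eqref{ApproxEq}.

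By the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, the integral in \eqref{MeanSquare} is $\ll(T+Y)\sum_n|\cb_\sigma(n)|^2$. This is $\ll T\sum_{p\leq Y}B_p^2\ll TV$ by \eqref{PrimeSums}.
\end{proof}

\section{The Gaussian approximation: proof of Proposition \ref{Gauss}}\label{sec:Gauss}

Fix $\sigma\in\I$, and write $\Rb=\Rb(\sigma+it)$, $\Sv_p=\Sv_p(\sigma)$ and $\Sv=\sum_{p\leq Y}\Sv_p$. Put
$$\Delta:=\varepsilon^{-2}=G^4V^{12},\qquad k:=\lceil\Delta^2V^2\rceil.$$
Since $\nu<1/9$, we have
\begin{equation}\label{Length}
k\log Y\ll G^9(\log\log T)^{28}=o(\log T).
\end{equation}

\subsection{Smoothing the test function}
Fix a real Schwartz function $K$ on $\mathbb R^{2J}$ with integral $1$ and compactly supported Fourier transform. Fix also a Schwartz function $\psi$ with $\widehat\psi=1$ on the support of $\widehat K$. Then $K=K*\psi*\dots*\psi$ with any number of factors. Placing one derivative on each factor $\psi$, we see that $\|\partial^\alpha K\|_1\leq C^{|\alpha|+1}$ for every multi-index $\alpha$. Let
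$$g(\zb):=\int_{\mathbb R^{2J}}f(\bb+\zb-\wb/\Delta)K(\wb)\,d\wb.$$
As $f$ is $1$-Lipschitz, $g(\zb)=f(\bb+\zb)+O(1/\Delta)$. Placing one derivative on $f$ and the others on $K$ gives
\begin{equation}\label{Bernstein}
\|\partial^\alpha g\|_\infty\leq C^{|\alpha|}\Delta^{|\alpha|-1}\qquad(|\alpha|\geq1).
\end{equation}
After subtracting a constant from $f$, we may assume that $g(0)=0$.

\subsection{From $p^{-it}$ to $\X(p)$}
Let $P$ be the Taylor polynomial of $g$ at $0$ of degree $2k-1$. By \eqref{Bernstein},
$$|g(\zb)-P(\zb)|\leq P_1(\zb):=\frac{(C\Delta|\zb|)^{2k}}{(2k)!}\qquad(\zb\in\C^J).$$
Both $P$ and $P_1$ are polynomials of degree at most $2k$ in the $z_j$ and $\bar z_j$, and the absolute values of their coefficients add up to at most $e^{O(\Delta)}$.

Evaluate a monomial of degree at most $2k$ at $\Rb$, and multiply out. The result is a combination of terms $(n_1/n_2)^{it}$ with $n_1,n_2\leq Y^{2k}$. The absolute values of its coefficients add up to at most $Y^{2k}$, because $\sum_n|\cb_\sigma(n)|\ll Y^{1/2+\theta}=o(Y)$. By unique factorization, the terms with $n_1=n_2$ sum to the expectation of the same monomial at $\Sv$. For $n_1\neq n_2$ we have $\langle(n_1/n_2)^{it}\rangle\ll Y^{2k}/T$. Hence, by \eqref{Length},
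$$|\langle P(\Rb)\rangle-\ex P(\Sv)|+|\langle P_1(\Rb)\rangle-\ex P_1(\Sv)|\ll e^{O(\Delta)}Y^{4k}/T\ll T^{-1/2}.$$

Hoeffding's inequality \cite{Ho} states that a sum of independent real random variables of mean zero, bounded in absolute value by numbers $B_p$, exceeds $u>0$ in absolute value with probability at most $2\exp(-u^2/(2\sum B_p^2))$. Its $2k$-th moment is therefore at most $2\,k!\,(2\sum B_p^2)^k$. Applying this to each real coordinate of $\Sv$, and using \eqref{PrimeSums} and \eqref{SpBound}, we get $\ex|\Sv|^{2k}\leq(CkV)^k$. Thus $\ex P_1(\Sv)\leq(C\Delta^2V/k)^k\leq e^{-k}$, and
\begin{equation}\label{StepTwo}
|\langle g(\Rb)\rangle-\ex g(\Sv)|\leq2\,\ex P_1(\Sv)+O(T^{-1/2})\ll1/\Delta.
\end{equation}

\subsection{From $\X(p)$ to Gaussian variables}
For $y<p\leq Y$ put $\Sv_p':=\sum_\ell\cb_\sigma(p^\ell)\gamma_{p,\ell}$, where the $\gamma_{p,\ell}$ are new independent random variables with density $\pi^{-1}e^{-|z|^2}$. As vectors in $\mathbb R^{2J}$, $\Sv_p$ and $\Sv_p'$ have the same first and second moments, and their third absolute moments are $\ll B_p^3\ll a_p^3$.

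We replace $\Sv_p$ by $\Sv'_p$ in $\ex g(\Sv)$, one prime at a time. At each step we expand $g$ to the second order about the sum of the other terms, which is independent of $\Sv_p$ and $\Sv_p'$. The terms of order at most two have the same expectation before and after the replacement, and the remainders contribute $O(\Delta^2a_p^3)$ by \eqref{Bernstein}. By \eqref{PrimeSums} the total error is $\ll\Delta^2y^{-c}\ll1/\Delta$, since $\log y=V^5$ and $\log\Delta\ll V$. Thus, with $\Sv':=\sum_{y<p\leq Y}\Sv_p'$,
\begin{equation}\label{StepThree}
\ex g(\Sv)=\ex g\Big(\sum_{p\leq y}\Sv_p+\Sv'\Big)+O(1/\Delta).
\end{equation}

The vector $\Sv'$ is a circularly symmetric complex Gaussian vector. Its law is therefore determined by its Hermitian covariance matrix
$$\Sigma:=\sum_{p>y}\sum_{\ell\geq1}\cb_\sigma(p^\ell)\cb_\sigma(p^\ell)^*.$$
The terms with $\ell\geq2$ contribute $\ll\sum_{p>y}a_p^4\ll y^{-c}$. For $\ell=1$ we use A5 and partial summation against $u^{1-2\sigma}(1-u/Y)^2$, which is decreasing on $[y,Y]$ with values in $[0,1]$. With $\Xi:=\operatorname{diag}(\xi_1,\dots,\xi_J)$, this gives
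$$\Sigma=\Xi\int_y^Y\Big(1-\frac uY\Big)^2\frac{du}{u^{2\sigma}\log u}+O\Big(\frac1{\log y}\Big)=v(\sigma)\,\Xi+\frac{C_0}{V^5}\,\Xi+O\Big(\frac1{V^5}\Big),$$
where the implied constants do not depend on $C_0$. We now fix $C_0$ so large that $\Sigma-v(\sigma)\Xi$ is positive semidefinite for all $\sigma\in\I$. Then $\Sv'$ has the same law as $\sqrt{v(\sigma)}\,\Zb+\Zb'$, where $\Zb'$ is a Gaussian vector independent of $\Zb$ and the $\X(p)$, with $\ex|\Zb'|^2\ll V^{-5}$. Set
$$\Wb_\sigma:=\bb+\sum_{p\leq y}\Sv_p(\sigma)+\Zb'.$$
The formula in the proposition follows from \eqref{StepTwo} and \eqref{StepThree}. Finally, by orthogonality, \eqref{PrimeSums} and \eqref{SpBound},
$$\ex|\Wb_\sigma-\Wb|^2\ll\frac{(\log y)^2}{G^2}\log\log y+V^{-5}\ll V^{-5},$$
and so $\ex|\Wb_\sigma-\Wb|\ll V^{-5/2}$. \qed

\section{$L^2$ norm of $\log|F(\sigma+it)|$: proof of Proposition \ref{L2}}\label{sec:L2}

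Let $r:=\sigma_0-1/2-3\delta$. For $t\in[T,2T]$ the function $f_t(z):=F(\sigma_0+it+rz)$ is holomorphic on the closed unit disc, and $|f_t(0)|\gg1$. Put
$$M(t):=1+\int_0^{2\pi}\log^+|f_t(e^{i\phi})|\,d\phi.$$
If $\re(s)\geq1/2+3\delta$ and $\im(s)\in[T/2,3T]$, then \eqref{ApproxEq} and \eqref{Growth} give
$$\log^+|F(s)|\ll1+|\Rb(s)|+\mathbf 1_{\mathcal E}(\im s)\log T.$$
By the Cauchy--Schwarz inequality in $\phi$ and Lemma \ref{Approx}, it follows that
\begin{equation}\label{MBound}
\langle M(t)^2\rangle\ll V.
\end{equation}

Let $a$ run over the zeros of $f_t$ in the open unit disc. For $|z|<1$ the Poisson--Jensen formula reads
\begin{equation}\label{PJ}
\log|f_t(z)|=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\phi}-z|^2}\log|f_t(e^{i\phi})|\,d\phi-\sum_ag(z,a),
\end{equation}
where
$$g(z,a):=\log\Big|\frac{1-\bar az}{z-a}\Big|=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|a|^2)}{|z-a|^2}\Big).$$
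Take $z=0$, and use $|\log x|=2\log^+x-\log x$ and $1-|a|\leq\log(1/|a|)$. This yields
\begin{equation}\label{Mass}
\frac1{2\pi}\int_0^{2\pi}\big|\log|f_t(e^{i\phi})|\big|\,d\phi+\sum_a(1-|a|)\ll M(t).
\end{equation}

Now let $\sigma\in\I$ and take $z=(\sigma-\sigma_0+iu)/r$ with $|u|\leq\delta$. Then $f_t(z)=F(\sigma+it+iu)$ and $1-|z|\asymp\delta$. The Poisson kernel in \eqref{PJ} is thus $O(G)$, and
\begin{equation}\label{Green}
0\leq g(z,a)\ll G\,(1-|a|)\log\Big(2+\frac{\delta}{|z-a|}\Big).
\end{equation}
Indeed, if $|z-a|\geq(1-|z|)/2$ this follows from $\log(1+x)\leq x$, and otherwise it follows from $1-|a|\asymp\delta$. Since $|z-a|\geq|u/r-\im a|$, the logarithm in \eqref{Green} has bounded mean square over $|u|\leq\delta$, uniformly in $a$. By \eqref{PJ}, \eqref{Mass} and Minkowski's inequality, we deduce that
$$\frac1\delta\int_{-\delta}^{\delta}\big(\log|F(\sigma+it+iu)|\big)^2\,du\ll G^2M(t)^2.$$
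Average this over $t\in[T,2T]$. The left side becomes at least $\langle(\log|F(\sigma+it)|)^2\rangle$, and the right side becomes $O(G^2V)$ by \eqref{MBound}. \qed

\section{Analysis of the Gaussian model: proofs of Lemma \ref{SmallBall} and Theorem \ref{Derivative}}\label{sec:Random}

Let $v\geq1$. We use two properties of the vector $\sqrt v\,\Zb$. First, its $2J$ real coordinates are independent, and each of them has a uniformly bounded density when reduced modulo $2\pi$. Second, its density
$$H_v(\zb):=\prod_{j=1}^J\frac{1}{\pi\xi_jv}\,e^{-|z_j|^2/(\xi_jv)}$$
satisfies
\begin{equation}\label{Density}
|\nabla H_v|\ll H_{2v},\qquad|\partial_vH_v|\ll v^{-1}H_{2v}.
\end{equation}
These Gaussian majorants also justify the differentiations under the integral sign below.

\begin{proof}[Proof of Lemma \ref{SmallBall}]
Condition on the real parts of the coordinates of $\wb+\sqrt v\,\Zb$, and let the $n$-th be the largest. Condition also on all the imaginary parts except the $n$-th, which we call $\phi$. Then $\rho=|e^{i\phi}+a|$ for a fixed $a\in\C$. A disc of radius $\eta$ meets the unit circle in a set of length $O(\eta)$, and $\phi$ has a bounded density modulo $2\pi$. This proves the first bound in \eqref{SmallBallEq}. The second follows from $\ex\log^+(\eta/\rho)=\int_0^\eta\pr(\rho\leq u)\,du/u$.

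Taking $\eta=1$ and recalling that $\rho\leq J$, we get $\ex|\log\rho(\wb+\sqrt v\,\Zb)|\ll1$. Now
$$\Psi(\wb,v)=\ex\, m(\wb+\sqrt v\,\Zb)+\int_{\C^J}\log\rho(\zb)\,H_v(\zb-\wb)\,d\zb.$$
The first term is $1$-Lipschitz in $\wb$. By \eqref{Density}, the gradient of the second term is $\ll\ex|\log\rho(\wb+\sqrt{2v}\,\Zb)|\ll1$. This proves \eqref{PsiLip}.
\end{proof}

The main term of Theorem \ref{Main} comes from the following lemma.

\begin{lem}\label{PsiDerivative}
Uniformly for $\wb\in\C^J$ and $v\geq1$ we have
$$\partial_v\Psi(\wb,v)=\frac{2\pi K_0}{\sqrt v}+O\Big(\frac{1+|\wb|^2}{v^{3/2}}\Big).$$
\end{lem}

\begin{proof}
For almost every $\zb$ there is a unique index $n=n(\zb)$ with $\re z_n=m(\zb)$. Define $E(\zb)$ by
$$\Phi(\wb+\zb)=m(\zb)+\re w_{n(\zb)}+E(\zb).$$
We have $m(\sqrt v\,\zb)=\sqrt v\,m(\zb)$ and $n(\sqrt v\,\zb)=n(\zb)$. Hence, by \eqref{K0},
$$\Psi(\wb,v)=4\pi K_0\sqrt v+\ex\big(\re w_{n(\Zb)}\big)+\int_{\C^J}E(\zb)H_v(\zb)\,d\zb.$$
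The middle term does not depend on $v$. By \eqref{Density}, the derivative of the last term is $\ll v^{-1}\ex|E(\sqrt{2v}\,\Zb)|$. It therefore suffices to show that
\begin{equation}\label{EBound}
\ex|E(\sqrt v\,\Zb)|\ll\frac{1+|\wb|^2}{\sqrt v}\qquad(v\geq1).
\end{equation}

We can write $E(\zb)=\log|e^{i\phi}+a|$, where $\phi=\im(w_n+z_n)$ and
$$a=\sum_{j\neq n}e^{w_j+z_j-\re(w_n+z_n)},\qquad|a|\leq\sum_{j\neq n}e^{2|\wb|-|\re(z_j-z_n)|}.$$
Neither $n$ nor $a$ depends on $\im z_n$. By Jensen's formula, the mean of $\log|e^{i\phi}+a|$ over $\phi\in[0,2\pi]$ is $\log^+|a|\geq0$. So the mean of its absolute value is at most twice the mean of its positive part, hence at most $2\log(1+|a|)$. We integrate first over $\im z_n$, as in the previous proof, and use the subadditivity of $\log(1+x)$. This gives
$$\ex|E(\sqrt v\,\Zb)|\ll\sum_{1\leq j<k\leq J}\ex\log\Big(1+e^{2|\wb|-\sqrt v\,|\re(Z_j-Z_k)|}\Big).$$
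The density of $\sqrt v\re(Z_j-Z_k)$ is $O(v^{-1/2})$, and
$$\int_{-\infty}^{\infty}\log\big(1+e^{2|\wb|-|x|}\big)\,dx\ll1+|\wb|^2.$$
This proves \eqref{EBound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Derivative}]
By \eqref{PrimeSums} and \eqref{SpBound} we have $\ex|\Wb|^2\ll\log\log y\ll\log V$. Hence Lemma \ref{PsiDerivative} gives
$$-\M'(\sigma)=-v'(\sigma)\bigg(\frac{2\pi K_0}{\sqrt{v(\sigma)}}+O\Big(\frac{\log V}{v(\sigma)^{3/2}}\Big)\bigg).$$
For $|\sigma-\sigma_T|\leq1/(GV)$, Lemma \ref{Variance} shows that $-v'(\sigma)=G+O(G/V)$ and $v(\sigma)=V+O(\log V)$. Substituting these two estimates proves the theorem.
\end{proof}

\end{document}
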